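# All-order renormalization of fermion mixing without mixing matrix counterterms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an all-order prescription for the On-Shell scheme with non-diagonal mass counterterms and $\delta V=0$, for which explicit gauge-independent formulas were available only at 1-loop. The mass matrix and the field renormalization are obtained in closed form from two-point functions: the fermion self-energy and its mixing with an auxiliary probe fermion. The mass matrix is UV finite, gauge-independent and covariant under basis transformations, for Dirac and Majorana fermions and with absorptive parts retained. Wherever the two-point functions are analytic at the mass shell, the scheme is also smooth for degenerate masses. In the Standard Model, a singlet probe reproduces the 1-loop prescription of Draukšas exactly and extends it to all orders. A doublet probe defines a quark mixing matrix that depends neither on a UV subtraction nor on a renormalization scale.

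## 1 Introduction

The first On-Shell (OS) renormalization of the Cabibbo–Kobayashi–Maskawa (CKM) matrix [1] leads to gauge-dependent amplitudes [2]. The search for a replacement produced a list of requirements [3,4]. A scheme should be UV finite, gauge-independent, symmetric in the flavors, independent of a particular process, and stable when masses become degenerate.

Several solutions exist at 1-loop. They use self-energies at zero momentum [2], a reference theory without mixing [5], or off-diagonal mass counterterms [6]. Beyond 1-loop one may declare a preferred gauge [7], or impose a condition on $W$ and top decay amplitudes [8]. The $\overline{\rm MS}$ scheme is available at every order, but it gives amplitudes that are singular for degenerate masses [4,8]. The OS field renormalization matrices are known to all orders [9], but they do not by themselves define the mixing matrix. The recent all-order analysis in [10] treats scalar theories with distinct masses in minimal subtraction.

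Our starting point is the scheme of Draukšas [11,12], in which the mass counterterm is non-diagonal and $\delta V=0$. Everything then depends on the anti-hermitian part $\delta Z^A$ of the field renormalization. In [11] it is characterized, also at higher orders, as the coefficient of the structure $m_i^2-m_j^2$. An explicit rule for extracting that coefficient was given in [12]. The rule sorts the 1-loop self-energy by powers of the external masses and applies a UV subtraction. Its extension to higher orders was left open in Appendix A.2 of [12], because the sorting produces new kinds of terms there.

In this paper we give an extension that needs no such sorting. We couple the fermions to a probe through gauge-invariant operators and require the on-shell mixing with the probe to be a hermitian matrix. This condition can be solved in closed form.

Several ingredients come from earlier work. Gauge-invariant composite fermion fields are due to Fröhlich, Morchio and Strocchi [13]. Auxiliary fermions with infinitesimal couplings were used for scalar mixing angles in [4]. A condition on the unitary part of a matrix of amplitudes appears in [8]. Contour integrals and symmetric normalization are standard in degenerate perturbation theory [14]. To our knowledge, the resulting all-order prescription and its relation to [12] are new.

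Section 2 contains the construction, with the main result in Sections 2.3.3 and 2.3.4. In Section 3 we apply it to the Standard Model (SM), recover [12], and remove the UV subtraction. We conclude in Section 4. Two appendices treat gauge dependence and massless gauge bosons.

## 2 Renormalization of fermion mixing to all orders

### 2.1 Setup of counterterms

Consider a sector of $n$ fermions with the same unbroken quantum numbers in a spontaneously broken gauge theory. With hats on bare quantities and $\chi=L,R$, we write

$$
\mathcal L_{\rm mass}=-\bar{\hat\psi}_R\hat M\hat\psi_L+{\rm h.c.},\qquad \hat M=M+\delta M,\qquad \hat\psi_\chi=Z_\chi\psi_\chi .\tag{2.1}
$$

As in [11,12], only $M$ is diagonalized. Mixing matrices are built from the unitary matrices that diagonalize $M$, so they have no counterterms. Specifying the scheme therefore means defining $M$.

All quantities below are formal series in the loop-counting parameter $\hbar$. Tadpole diagrams are included [15], and we assume that the regularization respects BRST symmetry or that the symmetry has been restored.

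### 2.2 Two point functions and renormalization conditions

The self-energy of the bare fields is

$$
\Sigma(\not p)=\Sigma^{\gamma L}\not p\,P_L+\Sigma^{\gamma R}\not p\,P_R+\Sigma^{sL}P_L+\Sigma^{sR}P_R .\tag{2.2}
$$

For $p=(z,\mathbf 0)$ and fixed spin, the inverse propagator is a $2n\times2n$ matrix acting on $(\psi_L,\psi_R)$,

$$
K(z)=\begin{pmatrix} z\,(1+\Sigma^{\gamma L}) & -\hat M^\dagger+\Sigma^{sR}\\ -\hat M+\Sigma^{sL} & z\,(1+\Sigma^{\gamma R})\end{pmatrix}.\tag{2.3}
$$

Superscripts $\chi\chi'$ will denote its $n\times n$ blocks and those of similar matrices. Since $K(-z)=-\tau K(z)\tau$ with $\tau={\rm diag}(1,-1)$, the poles of $K^{-1}$ come in pairs $\pm z_i$. The $z_i$ are the complex pole masses, and we set $\mathbf z={\rm diag}(z_i)$. For distinct tree-level masses the residues have rank one,

$$
\operatorname*{Res}_{z=z_i}K^{-1}=u_i\tilde u_i,\qquad 
u_i=\frac1{\sqrt2}\begin{pmatrix}\zeta_Le_i\\ \zeta_Re_i\end{pmatrix},\qquad 
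\tilde u_i=\frac1{\sqrt2}\left(e_i^T\tilde\zeta_L,\;e_i^T\tilde\zeta_R\right),\tag{2.4}
$$

where $e_i$ are unit vectors. This defines the $n\times n$ matrices $\zeta_\chi$ and $\tilde\zeta_\chi$.

With absorptive parts, outgoing fields need their own renormalization matrix $\tilde Z$ [9,16]. Let $Z={\rm diag}(Z_L,Z_R)$, and similarly for $\tilde Z$. The OS conditions state that

$$
(\tilde ZKZ)^{-1}-\begin{pmatrix}z&-\tilde{\mathcal M}\\-\mathcal M&z\end{pmatrix}^{-1}\quad\text{is regular at } z=\pm z_i\tag{2.5}
$$

for constant matrices $\mathcal M$ and $\tilde{\mathcal M}$. When these are equal, real and diagonal, Eq. (2.5) comprises the usual pole, unit residue and no-mixing conditions [17].

We use two standard results and one assumption.

**(A1) Renormalization.** The bare parameters are gauge-independent, flavor-covariant functions of finite $\overline{\rm MS}$ parameters, among them a mass matrix $\overline M$. On-shell matrix elements of gauge-invariant operators are made finite by gauge-independent mixing with other gauge-invariant operators [18].

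**(A2) Nielsen identity** [19]. At fixed bare parameters, the inverse propagator of a BRST-invariant theory obeys

$$
\partial_\xi K=\Lambda K+K\bar\Lambda\tag{2.6}
$$

for each gauge parameter $\xi$. Here $\Lambda$ and $\bar\Lambda$ are one-particle-irreducible functions with BRST sources.

**(A3) Analyticity.** The tree-level masses are nonzero. At each loop order, the one-particle-irreducible functions used below are analytic in $z$ and smooth in the parameters near these masses. Above a threshold they are continued from $z+i0$.

Assumption (A3) allows absorptive parts but excludes a threshold exactly at the mass shell. Massless photons and gluons produce such a threshold and are treated in Appendix B.

Equation (2.6) changes $u_i$ by $-\bar\Lambda u_i$, which can contain a flavor rotation. The residues of $K^{-1}$ therefore do not define a gauge-independent mixing matrix without further input. In [12] that input is the dependence on the external masses. Here it is one more two-point function.

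### 2.3 Fermion field renormalization in practice

The construction has three steps:

- we introduce a probe and its mixed two-point function $T$ with the fermions;
- we show that $T$ cancels the gauge dependence of the residues;
- we build the mass matrix from the first two moments of these residues.

#### 2.3.1 The probe

Let $X$ be a vector-like fermion multiplet without Yukawa couplings. Exactly one of its components should have the unbroken quantum numbers of our sector. We add

$$
\mathcal L_X=\bar X(i\not\!\!D-\hat m_X)X-\sum_{\chi,a}\left(\epsilon_{\chi a}O_{\chi a}+{\rm h.c.}\right),\qquad O_{\chi a}=\bar XP_\chi\psi_a+\dots\tag{2.7}
$$

The $O_{\chi a}$ are gauge-invariant, $\overline{\rm MS}$-renormalized operators that transform like $\psi_{\chi a}$ under basis changes. The dots stand for terms with scalar fluctuations or other multiplet components, and for counterterms.

We work to first order in $\epsilon$ and omit closed $X$ loops, so the original theory is unchanged. Omitting the loops respects BRST symmetry, since it amounts to taking $N_X$ copies of the probe and setting $N_X=0$.

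Suitable operators exist in every model with the SM gauge group and a Higgs doublet $H$ with vacuum expectation value $v\ne0$. Indeed, the matrix $(\sqrt2/v)(\tilde H,H)$, with $\tilde H=i\sigma^2H^*$, equals 1 in the vacuum. Contracting its adjoint with each isospin index turns any multiplet into $SU(2)_L$ singlets, so $X$ may be taken to be a singlet. For up-type quarks this gives

$$
O_{La}=\frac{\sqrt2}{v}\,\bar X_R\tilde H^\dagger Q_a,\qquad O_{Ra}=\bar X_Lu_{Ra}.\tag{2.8}
$$

The inverse propagator of the fermions together with the relevant component of $X$ is

$$
\mathbb K=\begin{pmatrix}K_X&K_{X\psi}\\K_{\psi X}&K\end{pmatrix}.\tag{2.9}
$$

For each $z$, we tune the $\overline{\rm MS}$ probe mass $m_X=z+O(\hbar)$ so that the probe has its pole at $z$. The $2\times2$ matrix $K_X$ then has null vectors

$$
K_Xx=0,\qquad \tilde xK_X=0,\qquad \tilde x\,(\partial_zK_X)\,x=1,\tag{2.10}
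$$

where the derivative is taken at fixed $m_X$. We fix their remaining rescaling by $x_L=\tilde x_L$. With $\sigma=dz/dm_X$, we define the $2n\times2n$ matrices $T$ and $\tilde T$ by

$$
\tilde xK_{X\psi}=-\frac{\sigma}{\sqrt2}\,\epsilon\,T(z),\qquad K_{\psi X}\,x=-\frac{\sigma}{\sqrt2}\,\tilde T(z)\,\epsilon^\dagger .\tag{2.11}
$$

Thus $T$ is an off-diagonal self-energy with the probe leg on shell. At tree level $T=\tilde T=1$.

#### 2.3.2 Gauge-independent moments

In Appendix A we derive from (A2) that

$$
\partial_\xi\left(TK^{-1}\tilde T\right)=E\,\tilde T+T\tilde E,\tag{2.12}
$$

where $E$ and $\tilde E$ are analytic near the masses. Let $\mathcal C$ consist of small circles around the positive tree-level masses, with nearly degenerate masses sharing a circle. By Cauchy's theorem, the moments

$$
G_k=2\oint_{\mathcal C}\frac{dz}{2\pi i}\,z^k\,T(z)K^{-1}(z)\tilde T(z)\tag{2.13}
$$

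are gauge-independent to all orders.

For distinct masses, define the $n\times n$ matrices $F_\chi$ and $\tilde F_\chi$ by

$$
T(z_i)u_i=\frac1{\sqrt2}\begin{pmatrix}F_Le_i\\F_Re_i\end{pmatrix},\qquad 
\tilde u_i\tilde T(z_i)=\frac1{\sqrt2}\left(e_i^T\tilde F_L,\;e_i^T\tilde F_R\right).\tag{2.14}
$$

Up to the finite factor $2/\sigma$, the entry $F_{\chi,ai}$ is the matrix element of $O_{\chi a}$ between fermion $i$ and a probe with the same mass and momentum. Taking residues in Eq. (2.13) gives

$$
G_k^{\chi\chi'}=F_\chi\,\mathbf z^k\,\tilde F_{\chi'} .\tag{2.15}
$$

#### 2.3.3 Prescription for the mass matrix and the field renormalization

Put $N_\chi=G_0^{\chi\chi}$. Since $N_\chi=1+O(\hbar)$, its powers are defined by the binomial series. Our prescription is

$$
\boxed{\;\mathcal M=N_R^{-1/2}\,G_1^{RL}\,N_L^{-1/2},\qquad \tilde{\mathcal M}=N_L^{-1/2}\,G_1^{LR}\,N_R^{-1/2}\;}\tag{2.16}
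$$

together with

$$
Z_\chi=\left[2\oint_{\mathcal C}\frac{dz}{2\pi i}K^{-1}\tilde T\right]^{\chi\chi}N_\chi^{-1/2},\qquad 
\tilde Z_\chi=N_\chi^{-1/2}\left[2\oint_{\mathcal C}\frac{dz}{2\pi i}\,TK^{-1}\right]^{\chi\chi}.\tag{2.17}
$$

The renormalized mass matrix in Eq. (2.1) is the dispersive part

$$
M=\tfrac12\left(\mathcal M+\tilde{\mathcal M}^\dagger\right).\tag{2.18}
$$

**Main result.** Under (A1)–(A3), the following statements hold at every loop order.

**(a)** The OS conditions (2.5) are satisfied. Without absorptive parts, $\mathcal M=\tilde{\mathcal M}^\dagger=M$ and $\tilde Z=Z^\dagger$, and the singular values of $M$ are the pole masses.

**(b)** The matrices $\mathcal M$, $\tilde{\mathcal M}$ and $M$ are UV finite and gauge-independent.

**(c)** Under a flavor basis change $\psi_\chi\to g_\chi\psi_\chi$, one has $M\to g_RMg_L^\dagger$ and $Z_\chi\to g_\chi Z_\chi g_\chi^\dagger$. For neutral Majorana fermions $M$ is symmetric.

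**(d)** All matrices in Eqs. (2.16)–(2.18) are smooth functions of the entries of $\overline M$, also where masses coincide.

*Proof.* We begin with (d). Let $K_0$ be the tree-level matrix (2.3) with mass $\overline M$. Each order of $K^{-1}$ is a finite sum of products of self-energies and factors $K_0^{-1}$. The contour can be held fixed while masses inside it approach or cross each other, and $K_0^{-1}$ is smooth in $\overline M$ on the contour. By (A3), all the contour integrals are then smooth. Each order of $N_\chi^{-1/2}$ is a polynomial in these integrals, which proves (d).

By continuity, it suffices to prove the other statements for distinct masses. For this purpose Eq. (2.5) is read as the vanishing of all contour moments of the difference.

For (a), set $U_\chi=N_\chi^{-1/2}F_\chi$. Equation (2.15) gives $N_\chi=F_\chi\tilde F_\chi$, so $U_\chi^{-1}=\tilde F_\chi N_\chi^{-1/2}$. Taking residues in Eqs. (2.16) and (2.17), we find

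$$
\mathcal M=U_R\,\mathbf z\,U_L^{-1},\quad \tilde{\mathcal M}=U_L\,\mathbf z\,U_R^{-1},\quad Z_\chi=\zeta_\chi U_\chi^{-1},\quad \tilde Z_\chi=U_\chi\tilde\zeta_\chi .\tag{2.19}
$$

Both terms in Eq. (2.5) therefore have a simple pole at $z_i$, with residue blocks $\frac12U_\chi e_ie_i^TU_{\chi'}^{-1}$. The poles at $-z_i$ follow by conjugation with $\tau$. Without absorptive parts, $K(z)^\dagger=K(z^*)$ and $\tilde T(z)=T(z^*)^\dagger$. The $z_i$ are then real, and we may take $\tilde u_i=u_i^\dagger$. Hence $\tilde F_\chi=F_\chi^\dagger$, the $U_\chi$ are unitary, and the rest of (a) follows from Eq. (2.19).

For (b), gauge independence follows from that of the $G_k$. By Eq. (2.15), the $G_k$ are sums of products of pole masses and on-shell matrix elements of renormalized operators. These are finite by (A1).

For (c), the matrices $K$, $T$ and $\tilde T$ all transform by conjugation with ${\rm diag}(g_L,g_R)$. Conjugation commutes with the contour integrals and with the binomial series, which gives the stated covariance.

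For neutral Majorana fermions we take $X$ to be a gauge singlet, so that it is a free field. Then $TK^{-1}\tilde T$ has the same pole part as the propagator of the composite fields multiplying $\bar X$ in Eq. (2.7). We choose the right-handed composite fields to be the charge conjugates of the left-handed ones. Their propagator obeys $S(p)=CS(-p)^TC^{-1}$, which implies that $N_R=N_L^T$ and that $G_1^{RL}$ and $G_1^{LR}$ are symmetric. Equation (2.16) then gives symmetric matrices. ∎

Suppose now that the mass matrices are independent parameters, as in the SM. Since $M=\overline M+O(\hbar)$, the relation can be inverted by iteration, and

$$
\delta M=\hat M\big(\overline M(M)\big)-M .\tag{2.20}
$$

The iteration only differentiates and multiplies smooth coefficient functions. Thus $\delta M$ is gauge-independent, covariant and smooth. Renormalized Green functions are $\overline{\rm MS}$ Green functions evaluated at $\overline M(M)$ and multiplied by finite, smooth matrices. They are finite with $\delta V=0$, and the change of scheme introduces no factor $1/(m_i-m_j)$.

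We add three comments.

*Unstable fermions.* The eigenvalues of $\tilde{\mathcal M}\mathcal M$ are exactly the complex poles $z_i^2$. The matrix $M$ plays the role of the dispersive part of a Weisskopf–Wigner mass matrix, and the absorptive part is gauge-independent separately. Diagonalizing $\mathcal M$ can produce ratios of off-diagonal widths to mass differences. These describe physical resonant mixing and do not enter $\delta M$.

*Constrained mass matrices.* If a model forbids some entries, as in the seesaw mechanism, only the allowed entries of $M$ are inputs. The others are finite, gauge-independent predictions.

*Vanishing neutral masses.* For a free probe, the integrands of $G_0^{\chi\chi}$, $G_1^{RL}$, $G_1^{LR}$ and Eq. (2.17) are odd in $z$. We may replace $2\oint_{\mathcal C}$ by an integral around both $z_i$ and $-z_i$. The proof of (d) then covers $m_i\to0$ at every order at which the functions are analytic at $z=0$.

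#### 2.3.4 The anti-hermitian part of the field renormalization

For comparison with [12], we now omit absorptive parts and go to the basis $M=m={\rm diag}(m_i)$, with distinct $m_i$. By Eq. (2.19), $U_L=U_R$ is a diagonal matrix of phases, which we absorb into the $u_i$. Then $\zeta_\chi=Z_\chi$, and $F_\chi=N_\chi^{1/2}$ is hermitian. Conversely, a hermitian $F_\chi=1+O(\hbar)$ gives $U_\chi=1$. The prescription is therefore equivalent to the OS conditions supplemented by $F_\chi=F_\chi^\dagger$.

Writing $F_\chi=Z_\chi+t_\chi$ and $\delta Z_\chi^A=\frac12(Z_\chi-Z_\chi^\dagger)$, we obtain to all orders

$$
\boxed{\;\delta Z^A_\chi=-\tfrac12\left(t_\chi-t_\chi^\dagger\right),\qquad 
t_{\chi,ji}=\sum_{\chi',k}\big[T(m_i)-1\big]^{\chi\chi'}_{jk}\,Z_{\chi',ki}\;}\tag{2.21}
$$

Since $T-1$ starts at 1-loop, this is a recursion. Its first two steps are

$$
t^{(1)}_{\chi,ji}=\sum_{\chi'}T^{(1)\chi\chi'}_{ji}(m_i),\qquad
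t^{(2)}_{\chi,ji}=\sum_{\chi'}T^{(2)\chi\chi'}_{ji}(m_i)+\sum_{\chi',k}T^{(1)\chi\chi'}_{jk}(m_i)\,\delta Z^{(1)}_{\chi',ki},\tag{2.22}
$$

where $T^{(2)}$ includes insertions of the 1-loop parameter counterterms. The hermitian part of $Z_\chi$ is given by Eq. (2.17). The lower block of $K(m_i)u_i=0$ then yields the mass counterterm,

$$
\delta M=(Z_Rm-mZ_L+S)\,Z_L^{-1},\qquad 
S_{ji}=\sum_k\left[\Sigma^{sL}_{jk}(m_i^2)Z_{L,ki}+m_i\Sigma^{\gamma R}_{jk}(m_i^2)Z_{R,ki}\right].\tag{2.23}
$$

## 3 Results in the Standard Model

We display the 1-loop formulas for up-type quarks $i\ne j$, with $l$ running over down-type quarks and absorptive parts omitted. The down-type formulas follow by exchanging the two sectors and replacing $V$ by $V^\dagger$. We write $s=\sin\theta_W$, use the Passarino–Veltman functions $A_0$ and $B_0$ [20] in the conventions of [12], and define

$$
b_\xi(y,w)=(w-y+\xi m_W^2)\,B_0(y,w,\xi m_W^2).\tag{3.1}
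$$

### 3.1 The singlet probe

Take the operators (2.8). The probe couples only to neutral gauge bosons, so at 1-loop the only flavor-changing diagram in $T$ is a $G^+d_l$ loop attached to $O_L$. In particular, $\delta Z_R^A=0$.

The operator $O_L$ is the up-type Yukawa interaction with $\bar u_RM$ replaced by $\bar X_R$. Moreover, $u_R$ does not couple to the $W$ boson. Every flavor-changing 1-loop self-energy diagram with an outgoing $u_R$ thus ends on that Yukawa vertex. Before operator counterterms, this gives

$$
\Sigma^{sL}_{ji}=-m_jT^{LL}_{ji},\qquad z\,\Sigma^{\gamma R}_{ji}=-m_jT^{LR}_{ji}.\tag{3.2}
$$

In the notation of [12], the off-diagonal SM self-energies are $\Sigma^{sL}_{ji}=m_j\Sigma^{sL,\bullet\circ}_{ji}$ and $\Sigma^{\gamma R}_{ji}=m_jm_i\Sigma^{\gamma R,\bullet\bullet}_{ji}$. Equation (2.21) becomes

$$
\delta Z^A_{L,ji}=\frac12\left(m_i^2\Sigma^{\gamma R,\bullet\bullet}_{ji}(m_i^2)+\Sigma^{sL,\bullet\circ}_{ji}(m_i^2)-{\rm H.C.}\right),\tag{3.3}
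$$

where H.C. also exchanges $m_i$ and $m_j$ in the arguments. This is exactly the SM prescription of [12].

We can check this by evaluating the diagram. Its numerator is $P_L(\not q+m_l)(m_iP_R-m_lP_L)$, and the result is

$$
t^{\rm sing}_{L,ji}=\frac{\alpha}{16\pi s^2m_W^2}\sum_lV_{jl}V^*_{il}\left[b_{\xi_W}(m_i^2,m_l^2)+A_0(m_l^2)\right].\tag{3.4}
$$

The $A_0$ term is hermitian. By unitarity of $V$, the divergence is proportional to $\sum_lV_{jl}V_{il}^*m_l^2$, so it and the operator counterterm are hermitian as well. All of these drop out of Eq. (2.21), leaving

$$
\delta Z^{A,\rm sing}_{L,ji}=-\frac{\alpha}{32\pi s^2m_W^2}\sum_lV_{jl}V_{il}^*\,b_{\xi_W}(m_i^2,m_l^2)-{\rm H.C.}\tag{3.5}
$$

This agrees with the explicit result of [12]. The hadronic $W$ widths computed there are therefore the 1-loop widths of our scheme with a singlet probe.

### 3.2 The doublet probe and the removal of the UV subtraction

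Beyond 1-loop, the singlet version can depend on the scale $\mu$ at which the operators are subtracted, because $\tilde H^\dagger Q$ and $H^\dagger Q$ are renormalized by different matrices. One may simply set $\mu=m_W$. However, the dependence can be removed altogether.

Let $X$ be a vector-like doublet with the quantum numbers of $Q$, and use one operator for both quark sectors $f=u,d$,

$$
O_a=\bar X_RQ_a .\tag{3.6}
$$

Choose the right-handed bases so that $\overline M_u$ and $\overline M_d$ are hermitian and positive. Equations (2.11) and (2.13) now give $n\times2n$ matrices $T^f$ and $n\times n$ moments $G_k^f$. With ${\rm Herm}\,B=\frac12(B+B^\dagger)$, define

$$
\mathcal N=\tfrac12\,{\rm Herm}\,(G_0^u+G_0^d),\qquad \mathcal G_k^f=\mathcal N^{-1/2}G_k^f\,\mathcal N^{-1/2},\tag{3.7}
$$

$$
\mathcal M_f=\tilde{\mathcal M}_f=(\mathcal G_0^f)^{-1/2}\,\mathcal G_1^f\,(\mathcal G_0^f)^{-1/2},\qquad M_f={\rm Herm}\,\mathcal M_f .\tag{3.8}
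$$

**Result.** This scheme has properties (a)–(d), with (c) referring to basis changes that keep the mass matrices hermitian and positive. In addition, its masses and its CKM matrix are independent of $\mu$ and of the operator subtraction, to all orders.

*Proof.* Equations (3.7) and (3.8) are Eq. (2.16) with $\mathcal N^{-1/2}T^f$ used for both block rows of $T$, and $\tilde T^f\mathcal N^{-1/2}$ for both block columns of $\tilde T$. The matrix $\mathcal N$ is independent of $z$, hermitian, finite, gauge-independent, covariant and smooth. The proof in Section 2.3.3 used the tree-level values of $T$ and $\tilde T$ only through $Tu_i=u_i$ and $\tilde u_i\tilde T=\tilde u_i$. These relations still hold, because the left and right singular vectors of $\overline M_f$ coincide. Hence (a)–(d) carry over.

The operators $O_b$ are the only gauge-invariant Lorentz scalars of dimension at most three that contain $\bar X$ and no $X$. They therefore mix only among themselves. The mixing matrix is dimensionless, so it is independent of all masses and is the same for $f=u$ and $f=d$. The same is true of the factor that renormalizes $m_X$, and hence $\sigma$. Any change of subtraction thus acts as

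$$
G_k^f\to R\,G_k^fR^\dagger,\qquad \mathcal N\to R\,\mathcal NR^\dagger,\tag{3.9}
$$

with a single matrix $R=1+O(\hbar)$. It follows that $\mathcal G_k^f\to g\,\mathcal G_k^f\,g^\dagger$, where

$$
g=(R\mathcal NR^\dagger)^{-1/2}R\,\mathcal N^{1/2},\qquad gg^\dagger=1 .\tag{3.10}
$$

Both $M_u$ and $M_d$ are conjugated by the same unitary matrix. Their eigenvalues and the CKM matrix do not change. ∎

In particular, $V$ can be computed with the bare operator, without subtracting anything.

The factor $\sigma$ in Eq. (2.11) is useful here. In pure QCD, parity and the flavor symmetry of the open fermion line make the matrix element of $\bar X_Rq_L$ equal to half that of $\bar XX$, which is $\sigma$. Hence $F$ keeps its tree-level value, and $V$ receives no purely strong corrections.

### 3.3 The doublet probe at 1-loop

The only flavor-changing diagram is $W$ exchange between the quark and the probe. Let $k$ be the $W$ momentum and $q=p+k$. In $D$ dimensions the diagram is

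$$
\frac{\alpha}{8\pi s^2}\sum_lV_{jl}V_{il}^*\int\frac{d^Dk}{i\pi^2}\,
\frac{\gamma^\mu(\not q+m_i)\not q\,\gamma^\nu P_L}{(q^2-m_i^2)(q^2-m_l^2)}\,\mathcal D_{\mu\nu},\tag{3.11}
$$

$$
\mathcal D_{\mu\nu}=\frac{g_{\mu\nu}}{k^2-m_W^2}+\frac{k_\mu k_\nu}{m_W^2}\left(\frac1{k^2-\xi_Wm_W^2}-\frac1{k^2-m_W^2}\right),\tag{3.12}
$$

where $\not p=m_i$ when acting to the left.

In the $k_\mu k_\nu$ terms, the left factor $\not k$ cancels the probe propagator. The remaining numerator $\not q\not k$ reduces under the integral to $\frac12(q^2+k^2-m_i^2)$. Up to terms independent of $l$, which vanish by unitarity, these terms give $(b_{\xi_W}-b_1)/(2m_W^2)$.

In the $g_{\mu\nu}$ term, the numerator reduces to $Dq^2-(D-2)\,q\cdot p$. Partial fractions in $q^2$ give, again up to a constant, the divided difference in $w$ of

$$
h(y,w)=A_0(w)+(3w-y+m_W^2)\,B_0(y,w,m_W^2).\tag{3.13}
$$

Inserting both parts into Eq. (2.21), we obtain

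$$
\delta Z^{A,\rm doub}_{L,ji}=\delta Z^{A,\rm sing}_{L,ji}-\frac{\alpha}{16\pi s^2}\left[\sum_lV_{jl}V_{il}^*\,\Delta(m_i^2,m_l^2)-{\rm H.C.}\right],\tag{3.14}
$$

$$
\Delta(y,w)=\frac{h(y,y)-h(y,w)}{y-w}-\frac{b_1(y,w)}{2m_W^2}.\tag{3.15}
$$

This provides two checks. First, the $\xi_W$ dependence equals that of Eq. (3.5), although it comes from a different diagram. This is required if both mass counterterms are gauge-independent. Second, the divergence of $\Delta$ is proportional to $4-(w-y+m_W^2)/(2m_W^2)$. Its $w$-independent part vanishes by unitarity and the rest is hermitian, so Eq. (3.14) is finite and independent of $\mu$. The expression also has finite limits for $m_i\to m_j$, $m_i\to m_l$ and $m_i\to0$.

## 4 Discussion & Conclusions

We have extended the OS scheme with $\delta V=0$ from 1-loop to all orders. The decomposition of the self-energy in external masses is replaced by the mixed two-point function $T$. The mass matrix is given by Eq. (2.16), and the anti-hermitian part of the field renormalization by Eq. (2.21). Both can be evaluated in any $R_\xi$ gauge, and neither refers to a decay or scattering process of the theory. Gauge independence holds with the absorptive parts included.

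In the SM, the singlet probe reproduces the prescription of [12]. It also explains that prescription: the combination of self-energies found there is the mixing of the quark with the gauge-invariant field $\tilde H^\dagger Q$. The doublet probe removes the need for a UV subtraction and gives a scale-independent CKM matrix at every order.

The results have the following limits. Smoothness for degenerate masses is proved under (A3). With massless photons and gluons, Appendix B establishes the other properties for distinct masses, but we have not proved smoothness of the degenerate limit beyond 1-loop. Different probes define different schemes, and we have shown agreement with [12] only in the SM. Finally, the 2-loop counterterms are given in terms of two-point functions, whose integrals we have not evaluated.

## Appendix A: Nielsen identities for the probe

The Lagrangian (2.7) is gauge-invariant, so Eq. (2.6) applies to the matrix $\mathbb K$. Probe number is conserved at $\epsilon=0$, so the off-diagonal blocks of the Nielsen functions are of first order in $\epsilon$. To that order, we have Eq. (2.6) for $K$ together with

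$$
\partial_\xi K_X=\Lambda_XK_X+K_X\bar\Lambda_X,\tag{A.1}
$$

$$
\partial_\xi K_{X\psi}=\Lambda_XK_{X\psi}+\Lambda_{X\psi}K+K_X\bar\Lambda_{X\psi}+K_{X\psi}\bar\Lambda,\tag{A.2}
$$

$$
\partial_\xi K_{\psi X}=\Lambda K_{\psi X}+\Lambda_{\psi X}K_X+K\bar\Lambda_{\psi X}+K_{\psi X}\bar\Lambda_X .\tag{A.3}
$$

Equation (A.1) implies $\partial_\xi\det K_X={\rm tr}(\Lambda_X+\bar\Lambda_X)\det K_X$. The tuned mass $m_X(z)$ and the factor $\sigma$ are therefore gauge-independent.

Differentiating the first two relations in Eq. (2.10) gives $(\partial_\xi\tilde x+\tilde x\Lambda_X)K_X=0$ and $K_X(\partial_\xi x+\bar\Lambda_Xx)=0$. The null spaces are one-dimensional, so

$$
\partial_\xi\tilde x=-\tilde x\Lambda_X+\theta\,\tilde x,\qquad \partial_\xi x=-\bar\Lambda_Xx+\theta'x\tag{A.4}
$$

for some scalar functions $\theta$ and $\theta'$.

Next we differentiate the normalization in Eq. (2.10). The terms containing $\partial_z\Lambda_X$ or $\partial_z\bar\Lambda_X$ vanish on the null vectors, and the other Nielsen terms cancel against Eq. (A.4). What remains is $\theta+\theta'=0$.

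Multiplying Eq. (A.2) by $\tilde x$ and Eq. (A.3) by $x$, and using Eq. (A.4), we find

$$
\partial_\xi T=\theta\,T+T\bar\Lambda+EK,\qquad \partial_\xi\tilde T=-\theta\,\tilde T+\Lambda\tilde T+K\tilde E .\tag{A.5}
$$

Here $E$ and $\tilde E$ are defined by $\tilde x\Lambda_{X\psi}=-\sigma\epsilon E/\sqrt2$ and $\bar\Lambda_{\psi X}x=-\sigma\tilde E\epsilon^\dagger/\sqrt2$. They are analytic by (A3).

Finally, Eq. (2.6) gives $\partial_\xi K^{-1}=-K^{-1}\Lambda-\bar\Lambda K^{-1}$. In the derivative of $TK^{-1}\tilde T$, the terms with $\theta$, $\Lambda$ and $\bar\Lambda$ cancel in pairs, which leaves Eq. (2.12). No hermiticity property was used.

## Appendix B: Massless gauge bosons

Let the masses be distinct and regulate IR divergences dimensionally. Near $z=m_i$, each two-point function is a Taylor series plus terms proportional to $(m_i-z)^{r+\ell(D-4)}$, with integers $r$ and $\ell\ge1$. As for the usual OS field renormalization, on-shell quantities are defined by the Taylor part, which is obtained by expanding under the integral sign. We read the contour integrals of Section 2 as residues of these series.

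The Taylor part of a product is the product of the Taylor parts, so the Nielsen identities hold for the Taylor parts separately. The proofs of (a)–(c) and of Section 3.2 then apply unchanged in $D$ dimensions.

It remains to exclude IR poles in the $G_k$. Here we use the standard zero-recoil result of heavy-particle effective theory [21]. The IR poles of an on-shell matrix element between massive particles equal the UV poles of the corresponding current in the effective theory. For equal velocity, charge and color, that current is a conserved flavor current and is not renormalized.

The matrices $F_\chi$ and $\tilde F_\chi$ are matrix elements of this kind, since the probe and the fermion have the same momentum and the same unbroken quantum numbers. So is $\sigma$. The pole masses are also IR finite order by order [19,22]. By Eq. (2.15), the moments $G_k$, and hence $\mathcal M$, $M$ and $\delta M$, have no IR poles. The matrices $Z_\chi$ retain the usual IR poles of external charged legs.
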